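\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\PZ}{\mathscr P_Z}
\newcommand{\Sob}{H^{1,2}_\sigma(\mu_0)}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{\bf A Short Proof of Density Estimates for Invariant Measures of
Degenerate SDEs with Singular and Path-Dependent Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorem on the invariant probability
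measure of a degenerate diffusion perturbed by an exponentially integrable,
path-dependent drift. Existence, uniqueness, $L^p$ bounds and regularity of the
density are obtained in a range of parameters containing the original one, and
the $L^p$ bound is explicit. When the delay is positive, two gradient
inequalities in the original statement are false. We give a Gaussian
counterexample and prove corrected versions. The same argument improves Wang's
entropy estimate for hyperbounded SPDEs.
\end{abstract}

\section{Introduction}

A diffusion satisfying a log-Sobolev inequality still has an absolutely
continuous invariant probability measure after a rather singular drift is added.
Results of this kind go back to Shigekawa \cite{Sh} and Hino \cite{H1,H2}; see
\cite{BR,BSS,BKS} for the regularity and integrability of the density. Wang
treated non-degenerate SDEs in \cite{W17}, and degenerate equations with
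path-dependent drifts in \cite{W}. The purpose of this paper is to simplify the
proof of the main theorem of \cite{W}.

We first recall that theorem. Let $\tau\ge0$ and $\CC=C([-\tau,0];\R^d)$, and
write $X_t(\theta)=X(t+\theta)$, $\theta\in[-\tau,0]$, for the segments of a
path $X$. Given an $m$-dimensional Brownian motion $W$ and a measurable map
$Z:\CC\to\R^m$, we compare the equations
\begin{align}
\dd X(t)&=Z_0(X(t))\,\dd t+\sigma(X(t))\,\dd W(t),\label{E0}\\
\dd X(t)&=\{Z_0(X(t))+\sigma(X(t))Z(X_t)\}\,\dd t+\sigma(X(t))\,\dd W(t).\label{E1}
\end{align}
Put $Df=\sigma^*\nabla f$ and $\EE(f)=\mu_0(|Df|^2)$, and let $\Sob$ be the
completion of $C_0^\infty(\R^d)$ for the norm $\{\mu_0(f^2)+\EE(f)\}^{1/2}$,
where $\mu_0$ is given by the following assumption.

\begin{enumerate}
\item[{\bf(H)}] \emph{$\mu_0=\e^{-V}\dd x$ is a probability measure with
$V\in C^2(\R^d)$, and $Z_0$ is such that \eqref{E0} has generator
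$\mathscr L_0=\frac12\e^{V}{\rm div}(\e^{-V}\sigma\sigma^*\nabla)$. For some
$l\ge2$, $\sigma$ is of class $C^l$, and its columns and their Lie brackets of
length at most $l$ span $\R^d$ at every point. Finally, $1\in\Sob$, $\EE(1)=0$,
and for some $\kappa>0$, $\beta\ge0$,}
\begin{equation}\label{LS}
\mu_0(f^2\log f^2)\le\kappa\,\EE(f)+\beta,\qquad f\in\Sob,\ \mu_0(f^2)=1.
\end{equation}
\end{enumerate}

Let $\mu$ be the law of a segment of the stationary solution to \eqref{E0}, and
let $\PZ$ be the set of invariant probability measures $\nu=\rho\mu$ of the
segment process of \eqref{E1}. We denote by $\nu_\theta=\rho_\theta\mu_0$ the law
of $\xi(\theta)$ under $\nu$. For $\lambda>\kappa$ set
\[
\delta=1-\sqrt{\kappa/\lambda},\qquad
r_\lambda=\tfrac14\big(1+\sqrt{1+8\lambda/\tau}\big),\qquad
\frac1{q_\lambda}=\frac{\delta+\sqrt{\delta^2-4\delta/r_\lambda}}2,
\]
with $r_\lambda=\infty$ if $\tau=0$. The condition
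$\lambda>\lambda_{\kappa,\tau}$ of \cite{W} means $r_\lambda\delta>4$.

\begin{thm}[as stated in {\cite[\S5.1]{W}}]\label{TW}
Assume {\bf(H)}, $\lambda>\lambda_{\kappa,\tau}$ and
$M:=\mu(\e^{\lambda|Z|^2})<\infty$. Then $\PZ$ has exactly one element
$\nu=\rho\mu$. For $1<p<\frac{q_\lambda}{q_\lambda-1}$ there is
$k=k(p,\lambda)$ such that:
\begin{enumerate}
\item[$(1)$] $\mu(\rho^p)\le kM^k$.
\item[$(2)$] $\rho_\theta=\rho_0$ for all $\theta$, this density has a continuous
and strictly positive version, $\log\rho_0$ and $\rho_0^{p/2}$ belong to $\Sob$,
$\EE(\rho_0^{p/2})+\mu_0(\rho_0^p)\le kM^k$, and
\begin{equation}\label{false}
\EE(\sqrt{\rho_0})\le\frac{\log M+\beta}{\lambda-\kappa},\qquad
\EE(\log\rho_0)\le4\mu(|Z|^2).
\end{equation}
\end{enumerate}
\end{thm}

This statement needs a correction: \emph{for every $\tau>0$, both inequalities
in \eqref{false} are false in general}, see Example 4.1. In \cite[\S5.3]{W}, the
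drift of the marginal equation is a conditional expectation of $Z$ under $\nu$,
but it is estimated as a conditional expectation under $\mu$.

Theorem \ref{T4} below contains all of Theorem \ref{TW} when $\tau=0$. When
$\tau>0$ it contains every assertion except \eqref{false}, for a larger range of
$\lambda$ and $p$, together with corrected forms of \eqref{false}. The proof is
simpler than the one in \cite{W}, the only other proof we know, in three respects.

\begin{enumerate}
\item[$\bullet$] The $L^p$ estimate comes from a single inequality,
\[
\|\rho\|_{L^p(\mu)}\le\e^{\beta(p-1)/p}\,
\nu\big(\e^{\kappa_\tau p(p-1)|Z|^2}\big),\qquad
\kappa_\tau:=(\sqrt\kappa+\sqrt{2\tau})^2.
\]
The exponential moment is taken under the unknown measure $\nu$, and H\"older's
inequality bounds it by a power less than one of the left-hand side. No super
Poincar\'e inequality or induction on $p$ is needed.
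\item[$\bullet$] Existence for bounded $Z$ follows from interpolation, and
uniqueness from ergodicity. We use neither Feynman--Kac semigroups nor
positivity of heat kernels.
\item[$\bullet$] There is one truncation of $Z$ and one passage to the limit,
for $\tau=0$ and $\tau>0$ together.
\end{enumerate}

Several ingredients are borrowed. The marginal equation is used in \cite{W}, and
its drift is the Markovian projection of \cite{Gy}. Testing such an equation with
functions of the density is the method of \cite{BR,W17,W}. The link between
hyperboundedness and invariant densities is known, see \cite{H2}. The tilted
measure in Lemma \ref{LP}, and the combination of Girsanov's theorem with data
processing, are familiar from R\'enyi divergence bounds for Langevin algorithms
\cite{VW,CE}. The passage from a norm inequality to an entropy inequality in
Section 3 is the duality of \cite{CC}.

We now fix the framework.

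\paragraph{Reference SDE.} Under {\bf(H)}, the semigroup $P_t^0$ of \eqref{E0} is
that of the conservative Dirichlet form $(\frac12\EE,\Sob)$. By \eqref{LS} and
Gross' theorem \cite{G}, it is hyperbounded: for some $t_0>0$ and $p_0>1$,
\begin{equation}\label{HP}
c_0:=\|P^0_{t_0}\|_{L^2(\mu_0)\to L^{2p_0}(\mu_0)}<\infty.
\end{equation}
We quote two further results, both of which are also quoted in \cite{W}. The
first is the subelliptic Harnack inequality with the accompanying H\"older
estimate.

\begin{enumerate}
\item[{\bf(R)}] \emph{For each ball $O\subset\R^d$ there is $r<\infty$ with the
following property. Let $b:\R^d\to\R^m$ be bounded with
$\|b\|_{L^r(\mu_0)}\le\Lambda$, and let $0\le u\in\Sob$ satisfy
$\mu_0(\langle Du-2ub,Df\rangle)=0$ for all $f\in C_0^\infty(\R^d)$. Then $u$ has
a version with $\|u\|_{C^\alpha(O)}\le C\inf_Ou$, where $\alpha,C>0$ depend only
on $O,\Lambda,\sigma,V$.}
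\end{enumerate}
This is \cite[Theorems 3.1 and 3.35]{CDG} and a covering argument. For
$\sigma\in C^l$, the doubling and local Poincar\'e inequalities on which these
theorems rest are proved in \cite{BBP}; see also \cite{MRW} for rough
coefficients. H\"ormander's condition will be used only through {\bf(R)}.

If $\EE(f)=0$, then {\bf(R)} applied to $(f-t)^+$, $t\in\R$, with $b=0$ shows that
$f$ is constant. The second result is that an irreducible conservative Dirichlet
form satisfying \eqref{LS} has a spectral gap \cite{Mi,W14}. Thus
\begin{equation}\label{P}
\mu_0(f^2)-\mu_0(f)^2\le C_P\,\EE(f),\qquad f\in\Sob.
\end{equation}

Sections 2 and 3 do not need {\bf(H)}. There $\R^d$ and $\R^m$ may be replaced by
separable Hilbert spaces, with $W$ cylindrical, and we only assume:
\begin{enumerate}
\item[{\bf(A)}] \emph{The solutions to \eqref{E0} form a continuous Markov
process with an ergodic invariant probability measure $\mu_0$.}
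\end{enumerate}
This holds under {\bf(H)} by \eqref{P}. It also holds under the standing
assumption of \cite{W}, since a unique invariant probability measure is ergodic.

\paragraph{Reference probability measure.} Under $\PP$, $X$ always denotes the
solution to \eqref{E0} whose initial segment $X_0$ has law $\mu$. It is
stationary and ergodic. A function on the state space is also regarded as a
function of $\xi(0)$ on $\CC$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. In
particular, $\rho_0=\mu(\rho\,|\,\xi(0))$ and $\|\rho_0\|_p\le\|\rho\|_p$.

\paragraph{Singular and path-dependent SDE.} Suppose that
$M=\mu(\e^{\lambda|Z|^2})<\infty$ for some $\lambda>0$. By Jensen's inequality and
stationarity, Novikov's condition holds on every interval of length $2\lambda$.
Hence \cite[Corollary 3.5.14]{KS}
\[
R_t:=\exp\Big[\int_0^t\langle Z(X_s),\dd W(s)\rangle
-\frac12\int_0^t|Z(X_s)|^2\dd s\Big]
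\]
is a positive martingale. As in \cite{W}, the Markov semigroup of \eqref{E1} on
$L^\infty(\mu)$ is $S_t^Zf(\xi)=\E[f(X_t)R_t\,|\,X_0=\xi]$, and $\PZ$ consists of
the probability measures $\nu=\rho\mu$ with $\nu S_t^Z=\nu$ for all $t$.

For $\nu\in\PZ$ let $\Q=\rho(X_0)R_T\PP$ on $\F_T$, with $T$ as large as needed.
Under $\Q$, every $X_t$ has law $\nu$, and $X$ solves \eqref{E1} driven by the
Brownian motion $\tilde W=W-\int_0^\cdot Z(X_s)\dd s$. Moreover,
\begin{equation}\label{R}
\log R_t=Y_t+\tfrac12\langle Y\rangle_t,\qquad
Y_t:=\int_0^t\langle Z(X_s),\dd\tilde W(s)\rangle.
\end{equation}
Since $X_{-\theta}(\theta)=X_0(0)$, we already have $\nu_\theta=\nu_0$ for all
$\theta\in[-\tau,0]$.

\medskip
Section 2 proves uniqueness and reduces the problem to estimates for bounded $Z$.
Section 3 compares $\rho$ with $\rho_0$ and deduces the entropy estimate.
Section 4 contains the main theorem and the counterexample.

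\section{Existence and uniqueness of invariant probability measure}

Throughout, $Z^n:=Z1_{\{|Z|\le n\}}$.

\begin{thm}\label{T2}
Assume {\bf(A)} and $\mu(\e^{\lambda|Z|^2})<\infty$ for some $\lambda>0$.
\begin{enumerate}
\item[$(1)$] $\PZ$ has at most one element, and its density is positive
$\mu$-a.e.
\item[$(2)$] If \eqref{HP} holds and $Z$ is bounded, there is $\rho\mu\in\PZ$
with $\rho\in L^p(\mu)$ for all $p<\infty$.
\item[$(3)$] If $\rho^{(n)}\mu\in\mathscr P_{Z^n}$ and $\rho^{(n)}\to\rho$ weakly
in $L^1(\mu)$ along a subsequence, then $\rho\mu\in\PZ$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\rho\mu\in\PZ$ and $B=\{\rho>0\}$. From $\Q(X_t\notin B)=0$ and $R_t>0$
we get $\PP(X_0\in B,X_t\notin B)=0$. Averaging over $t$ and using ergodicity
gives $\mu(B)\mu(B^c)=0$, so $\rho>0$ a.e.

If $\nu,\nu'\in\PZ$, then $(\nu-\nu')^\pm S_t^Z\ge(\nu-\nu')^\pm$, and equality
holds because the masses agree. If $\nu\ne\nu'$, normalization gives two mutually
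singular elements of $\PZ$, which is impossible.

(2) Fix $p\in(1,\infty)$, and let $q=\frac p{p-1}$, $a=\sqrt q$, $T=t_0+\tau$.
Interpolating \eqref{HP} with the contractivity in $L^1$ or $L^\infty$, we find
$a_1>a$ such that $P_{t_0}^0:L^a\to L^{a_1}$ is bounded. So is $S_T^0$, because
$S_T^0f=P_{t_0}^0h$ with $h(x)=\E[f(X_\tau)|X(0)=x]$. As $Z$ is bounded,
H\"older's inequality gives $|S_t^Zf|\le C(S_t^0|f|^a)^{1/a}$ for $t\le T$. Hence,
with a larger $C\ge1$,
\[
\|S_t^Zf\|_q\le C\|f\|_q\quad(t\le T),\qquad \|S_T^Zf\|_{aa_1}\le C\|f\|_q.
\]
Let $g_t$ be the density of $\mu S_t^Z$ with respect to $\mu$, and let $p_1<p$ be
the exponent conjugate to $aa_1$. By duality and $\|g_t\|_1=1$, there is
$\gamma\in(0,1)$ such that
\[
\|g_t\|_p\le C\quad(t\le T),\qquad
\|g_{t+T}\|_p\le C\|g_t\|_{p_1}\le C\|g_t\|_p^\gamma\quad(t\ge0).
\]
Therefore $\sup_t\|g_t\|_p\le C^{1/(1-\gamma)}$. The averages
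$\bar g_n=\frac1n\int_0^ng_t\,\dd t$ are thus bounded in every $L^p(\mu)$, and
$|\mu(\bar g_n(S_t^Zf-f))|\le2t\|f\|_\infty/n$. Any weak limit point in $L^2(\mu)$
is the required density.

(3) The Girsanov densities of $Z^n$ converge to $R_t$ in probability, and in
$L^1(\PP)$ since all have mean one. So for bounded $f$, the functions
$S_t^Zf-S_t^{Z^n}f$ are uniformly bounded and tend to $0$ in $L^1(\mu)$. A weakly
convergent sequence in $L^1$ is uniformly integrable, whence
\[
\mu\big(\rho(S_t^Zf-f)\big)=\lim_n\mu\big(\rho^{(n)}(S_t^Zf-f)\big)
=\lim_n\mu\big(\rho^{(n)}(S_t^Zf-S_t^{Z^n}f)\big)=0.\qedhere
\]
\end{proof}

\section{Entropy estimate using hyperboundedness}

\begin{thm}\label{T3}
Assume {\bf(A)} and \eqref{HP}, and let $A=\frac{p_0t_0}{p_0-1}+\frac\tau2$. If
$M=\mu(\e^{\lambda|Z|^2})<\infty$ for some $\lambda>A$, then $\PZ$ has exactly one
element $\rho\mu$, and
\begin{equation}\label{ENT}
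\mu(\rho\log\rho)\le\frac1{\lambda-A}
\Big(A\log M+\frac{2\lambda p_0}{p_0-1}\log c_0\Big).
\end{equation}
\end{thm}

The entropy estimate of \cite[\S4]{W} is \eqref{ENT} with $A$ replaced by the
larger number $\frac{(3p_0-1)(t_0+\tau)}{2(p_0-1)}$, so it follows from Theorem
\ref{T3}. Section 4 does not use this theorem, only the next lemma.

For $\nu=\rho\mu\in\PZ$ write
\[
H=\nu(\log\rho),\qquad H_0=\nu(\log\rho_0),\qquad J=\nu(|Z|^2).
\]
Recall Young's inequality for probability measures $\pi\ll\pi'$ and bounded $g$:
\begin{equation}\label{Y}
\pi(g)\le\pi\Big(\log\frac{\dd\pi}{\dd\pi'}\Big)+\log\pi'(\e^g).
\end{equation}
For bounded $Z$ it gives
\begin{equation}\label{J}
\lambda J\le H+\log M.
\end{equation}

\begin{lem}\label{LC}
Assume {\bf(A)} and \eqref{HP}. Let $Z$ be bounded, $\rho\mu\in\PZ$ and
$L_t=\rho_0(X(0))R_t$. For every positive functional $G$ of
$(X(s))_{0\le s\le t}$ with $\log G\in L^1(\Q)$,
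\begin{equation}\label{G}
\E_\Q\log G\le H_0+\tfrac t2J+\log\E G.
\end{equation}
Moreover,
\begin{equation}\label{cmp}
H\le H_0+\tfrac\tau2J,\qquad \mu(\rho^p)\le\E_\Q L_\tau^{p-1}\quad(p>1).
\end{equation}
\end{lem}

\begin{proof}
By the Markov property, $\E[G|\F_0]$ is a function of $X(0)$. Hence
\begin{equation}\label{key}
\E_\Q[G/L_t]=\E\big[G\,\rho(X_0)/\rho_0(X(0))\big]=\E G.
\end{equation}
By \eqref{R}, $\E_\Q\log L_t=H_0+\frac t2J$, so Jensen's inequality gives
\eqref{G}. The choice $t=\tau$, $G=\rho(X_\tau)$ gives the bound on $H$. For
$G=\rho(X_\tau)^p$, H\"older's inequality and \eqref{key} yield
\[
\mu(\rho^p)=\E_\Q\Big[(G/L_\tau)^{\frac{p-1}p}L_\tau^{\frac{p-1}p}\Big]
\le\mu(\rho^p)^{\frac{p-1}p}\big(\E_\Q L_\tau^{p-1}\big)^{\frac1p},
\]
and $\mu(\rho^p)$ is finite by Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Z$ be bounded, and take
$G=\rho_0(X(0))^{1-\frac1{2p_0}}\rho_0(X(t_0))^{\frac12}$. By H\"older's
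inequality, $\E G\le\|P_{t_0}^0\sqrt{\rho_0}\|_{2p_0}\le c_0$. So \eqref{G} gives
$\frac{p_0-1}{2p_0}H_0\le\frac{t_0}2J+\log c_0$. With \eqref{cmp} we obtain
$H\le AJ+\frac{2p_0}{p_0-1}\log c_0$, and \eqref{J} gives \eqref{ENT}.

In general, the invariant densities for $Z^n$ satisfy \eqref{ENT}, so they have a
weak limit point in $L^1(\mu)$. The entropy is weakly lower semicontinuous, and
Theorem \ref{T2} finishes the proof.
\end{proof}

\section{Sobolev estimates using log-Sobolev inequality}

\subsection{Main result and a counterexample}

Recall that $\kappa_\tau=(\sqrt\kappa+\sqrt{2\tau})^2$. The letter $k$ denotes
constants which may depend on $p,\lambda,\tau$ and the reference SDE, but not on
$Z$.

\begin{thm}\label{T4}
Assume {\bf(H)}, $\lambda>\kappa_\tau$ and $M=\mu(\e^{\lambda|Z|^2})<\infty$. Then
$\PZ$ has exactly one element $\nu=\rho\mu$. For
$1<p<\sqrt{\lambda/\kappa_\tau}$ the following hold.
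\begin{enumerate}
\item[$(1)$] The density satisfies
\begin{equation}\label{S0}
\log\mu(\rho^p)\le(p-1)\,
\frac{\lambda\beta+\kappa_\tau p^2\log M}{\lambda-\kappa_\tau p^2}.
\end{equation}
\item[$(2)$] $\rho_\theta=\rho_0$ for all $\theta\in[-\tau,0]$, and $\rho_0$ has a
continuous and strictly positive version. The functions $\rho_0^{p/2}$,
$\sqrt{\rho_0}$ and $\log\rho_0$ belong to $\Sob$, and
\begin{align}
&\EE(\rho_0^{p/2})+\mu_0(\rho_0^p)\le kM^k,\label{S1}\\
&\EE(\sqrt{\rho_0})\le\frac{\log M+\beta}{\lambda-\kappa-\tau/2},\label{S2}\\
&\EE(\log\rho_0)\le
\begin{cases}4\mu(|Z|^2),&\tau=0,\\ kM^k,&\tau>0.\end{cases}\label{S3}
\end{align}
\end{enumerate}
\end{thm}

\paragraph{Remark 4.1.} Every pair $(\lambda,p)$ allowed in Theorem \ref{TW} is
allowed here. For $\tau=0$ the two ranges coincide. For $\tau>0$, the numbers
$y=1/q_\lambda$ and $z=\delta-y$ lie in $(0,1)$ and are the roots of
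$x^2-\delta x+\delta/r_\lambda$. Thus $\frac1y+\frac1z=r_\lambda$, and
$\frac1z<r_\lambda-1<\sqrt{\lambda/(2\tau)}$. Consequently
\[
1>\frac{q_\lambda-1}{q_\lambda}=\sqrt{\kappa/\lambda}+z
>\sqrt{\kappa_\tau/\lambda}.
\]

The following example shows that \eqref{false} fails when $\tau>0$, and that the
denominator in \eqref{S2} is the best possible.

\paragraph{Example 4.1 (A linear delay equation).} Let $d=m=1$, $\sigma=1$ and
$Z_0(x)=-x$. Then $\mu_0=N(0,\frac12)$, and {\bf(H)} holds with $\kappa=1$,
$\beta=0$. Fix any $\tau>0$ and $\lambda>\kappa_\tau$, put
$\ve=(1+\frac\tau2)/\lambda\in(0,1)$, and for $a\in\R$ let
\[
Z=(1-\ve)a+\ve\ell,\qquad
\ell(\xi)=\frac1{2+\tau}\Big(\xi(-\tau)+\xi(0)
+\int_{-\tau}^0\xi(\theta)\,\dd\theta\Big).
\]
The covariance of $\mu$ is $\frac12\e^{-|\theta-\theta'|}$, which gives
$\mu(\ell\,\xi(\theta))=\frac1{2+\tau}$ for all $\theta$. So $\ell$ has law
$N(0,\frac1{2+\tau})$ under $\mu$, and
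\begin{equation}\label{ex}
\log M=\Big(\lambda-1-\frac\tau2\Big)a^2-\frac12\log(1-\ve),\qquad
\mu(|Z|^2)=(1-\ve)^2a^2+\frac{\ve^2}{2+\tau}.
\end{equation}
If $X$ solves \eqref{E1}, then $U=X-a$ solves
$\dd U(t)=\{\ve\ell(U_t)-U(t)\}\dd t+\dd W(t)$. Since $\ve<1$ and
$|\ell(\xi)|\le\|\xi\|_\infty$, the difference of two solutions with the same
noise tends to zero (Halanay's inequality). Hence the law of $\xi-a$ under $\nu$
is the limit law of $U_t$ started from $0$. It is centered Gaussian and does not
depend on $a$. Write $\nu_0=N(a,v)$.

As $\nu\ll\mu$, we have $v>0$ and ${\rm Cov}_\nu(\xi(0),\xi(\theta))<v$ for
$\theta<0$. It\^o's formula for $U^2$ at stationarity gives
\[
1=2v-2\ve\,{\rm Cov}_\nu(\xi(0),\ell)>2v(1-\ve).
\]
The function $(\log\rho_0)'(x)=2x-(x-a)/v$ has mean $2a$ under $\nu_0$ and mean
$a/v$ under $\mu_0$. Therefore
\[
\EE(\sqrt{\rho_0})=\tfrac14\nu_0\big(|(\log\rho_0)'|^2\big)\ge a^2,\qquad
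\EE(\log\rho_0)\ge v^{-2}a^2,\quad\text{where }v^{-2}>4(1-\ve)^2.
\]
By \eqref{ex}, both inequalities in \eqref{false} fail for large $a$, and so does
\eqref{S2} with any larger denominator.

\subsection{Estimates for bounded drifts}

In this subsection {\bf(H)} holds and $Z$ is bounded. By Theorem \ref{T2},
$\PZ=\{\nu\}$, where $\nu=\rho\mu$, $\rho>0$ a.e., and $\rho$ has finite moments
of all orders. Put
\[
b(x)=\nu(Z\,|\,\xi(0)=x),\qquad K(c)=\nu(\e^{c|Z|^2}).
\]

\begin{lem}\label{LE}
We have $\rho_0\in\Sob$ and
\begin{equation}\label{eq}
\mu_0(\langle D\rho_0-2\rho_0b,Df\rangle)=0,\qquad f\in\Sob.
\end{equation}
If $F$ is Lipschitz and piecewise $C^1$ on $[0,\infty)$, then
\begin{equation}\label{F}
\EE(F(\rho_0))\le4\mu_0\big(|\rho_0F'(\rho_0)b|^2\big).
\end{equation}
For all $p\ge1$, $\rho_0^{p/2}\in\Sob$ and
\begin{equation}\label{Ep}
\EE(\rho_0^{p/2})\le p^2\,\nu(\rho_0^{p-1}|Z|^2).
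\end{equation}
\end{lem}

\begin{proof}
Let $\Delta=\rho_0(X(t))-\rho_0(X(0))$. Since $\E_\Q\Delta=0$,
\[
\tfrac12\E\Delta^2=\mu_0\big(\rho_0(\rho_0-P_t^0\rho_0)\big)
=-\E[\rho(X_0)\Delta]=\E[\rho(X_0)(R_t-1)\Delta].
\]
As $\E[(R_t-1)^2|\F_0]\le\e^{t\|Z\|_\infty^2}-1$, the Cauchy--Schwarz inequality
gives
\[
\mu_0\big(\rho_0(\rho_0-P_t^0\rho_0)\big)
\le2\mu(\rho^2)\big(\e^{t\|Z\|_\infty^2}-1\big)=O(t),\qquad t\to0.
\]
By the spectral theorem, $\rho_0$ is in the form domain $\Sob$. For
$f\in C_0^\infty(\R^d)$, It\^o's formula under $\Q$ gives
$\nu_0(\mathscr L_0f+\langle b,Df\rangle)=0$. This is \eqref{eq}, and it extends
to $\Sob$ by density.

Taking $f=\int_0^{\rho_0}F'(x)^2\dd x$ in \eqref{eq}, we get
$\EE(F(\rho_0))=2\mu_0(\langle\rho_0F'(\rho_0)b,DF(\rho_0)\rangle)$, which implies
\eqref{F}. For \eqref{Ep}, take $F(x)=((x\vee n^{-1})\wedge n)^{p/2}$, let
$n\to\infty$, and use $|b|^2\le\nu(|Z|^2\,|\,\xi(0))$.
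\end{proof}

The next lemma is the main step.

\begin{lem}\label{LP}
For every $p>1$,
\begin{equation}\label{main}
\mu(\rho^p)\le\e^{\beta(p-1)}K\big(\kappa_\tau p(p-1)\big)^p.
\end{equation}
\end{lem}

\begin{proof}
(a) The marginal density. Let $s=p-1$, $N=\mu_0(\rho_0^p)=\nu(\rho_0^s)$ and
$\pi=N^{-1}\rho_0^s\,\nu$. Apply \eqref{LS} and \eqref{Ep} to
$f=(\rho_0^p/N)^{1/2}$, and apply \eqref{Y} with $\pi'=\nu$. This gives
\begin{align*}
p\,\pi(\log\rho_0)-\log N&\le\kappa p^2\,\pi(|Z|^2)+\beta,\\
\kappa ps\,\pi(|Z|^2)&\le s\,\pi(\log\rho_0)-\log N+\log K(\kappa ps).
\end{align*}
Add $s$ times the first line to $p$ times the second. All terms containing $\pi$
cancel, and we are left with
\begin{equation}\label{marg}
\nu(\rho_0^s)\le\e^{\beta s}K\big(\kappa s(s+1)\big)^{s+1},\qquad s>0.
\end{equation}
If $\tau=0$, this is \eqref{main}.

(b) The segment. Let $\tau>0$. By \eqref{R}, for $u>0$,
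\[
R_\tau^{2u}=\e^{2uY_\tau-2u^2\langle Y\rangle_\tau}\,
\e^{u(2u+1)\langle Y\rangle_\tau}.
\]
The first factor has $\Q$-mean one. By Jensen's inequality in time and
stationarity, the second has $\Q$-mean at most $K(\tau u(2u+1))$. Hence
\begin{equation}\label{Ru}
\E_\Q R_\tau^u\le K\big(\tau u(2u+1)\big)^{1/2}.
\end{equation}
The exponents $a=\sqrt{\kappa_\tau/\kappa}$ and $a'=\sqrt{\kappa_\tau/(2\tau)}$
are conjugate, and both $\kappa as(as+1)$ and $\tau a's(2a's+1)$ are at most
$\kappa_\tau ps$. Write $K=K(\kappa_\tau ps)\ge1$. Then \eqref{cmp}, \eqref{marg}
and \eqref{Ru} give
\[
\mu(\rho^p)\le\nu(\rho_0^{as})^{1/a}\big(\E_\Q R_\tau^{a's}\big)^{1/a'}
\le\e^{\beta s}K^{s+1/a}K^{1/a'}=\e^{\beta s}K^p.\qedhere
\]
\end{proof}

To apply {\bf(R)} we need moments of $b$ under $\mu_0$, whereas Jensen's
inequality only gives them under $\nu_0$. The last lemma makes this transfer and
controls $\log\rho_0$ at the same time.

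\begin{lem}\label{LL}
We have $\log\rho_0\in\Sob$ and $\EE(\log\rho_0)\le4\mu_0(|b|^2)$. For $p>1$,
$c>0$ and $j\in\mathbb N$, there is $C=C(p,c,j,C_P)$ such that
\begin{equation}\label{b}
\|b\|_{2j}+\|\log\rho_0\|_2\le C\big(\|\rho\|_p+K(c)\big)^C.
\end{equation}
\end{lem}

\begin{proof}
Let $B=\{\rho_0\ge\frac12\}$ and $\Gamma=\sqrt{C_P/\mu_0(B)}$. Since
$\frac12\le\mu_0(\rho_01_B)\le\|\rho\|_p\,\mu_0(B)^{1-1/p}$, we have
$\Gamma^2\le C_P(2\|\rho\|_p)^{p/(p-1)}$. If $f\in\Sob$ vanishes on $B$, then
$\mu_0(f)^2\le\mu_0(B^c)\mu_0(f^2)$, so \eqref{P} gives
$\mu_0(f^2)\le\Gamma^2\EE(f)$.

Apply this and \eqref{F} to $f=u_\ve^j$, where
$u_\ve=\log^+\frac1{2(\rho_0+\ve)}$ and $\ve>0$:
\[
\|u_\ve\|_{2j}^{2j}\le4j^2\Gamma^2\mu_0(u_\ve^{2j-2}|b|^2)
\le4j^2\Gamma^2\|u_\ve\|_{2j}^{2j-2}\|b\|_{2j}^2.
\]
Letting $\ve\downarrow0$, we obtain $\|u_0\|_{2j}\le2j\Gamma\|b\|_{2j}$. On the
other hand,
\[
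c|b|^2\le g+u_0,\qquad g:=\log^+\big(2\rho_0\e^{c|b|^2}\big),
\]
and $\mu_0(\e^g)\le1+2\nu_0(\e^{c|b|^2})\le3K(c)$ by Jensen's inequality under
$\nu$. Therefore
\[
c\|b\|_{2j}^2\le\|g\|_j+\|u_0\|_j\le\big(3\,j!\,K(c)\big)^{1/j}+2j\Gamma\|b\|_{2j}.
\]
As $\|b\|_{2j}$ is finite, this bounds $\|b\|_{2j}$ and then $\|u_0\|_{2j}$. Since
$|\log\rho_0|\le u_0+\log2+2\sqrt{\rho_0}$, \eqref{b} follows. For the first
assertion, take $F(x)=\log(x+\ve)$ in \eqref{F} and let $\ve\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Uniqueness is Theorem \ref{T2}(1), and $\rho_\theta=\rho_0$ was noted after
\eqref{R}.

(a) Let $Z$ be bounded. Put $\gamma=\kappa_\tau p^2/\lambda<1$ and
$c=\lambda(p-1)/p$. By H\"older's inequality,
\begin{equation}\label{Kc}
K(c)^p\le\mu(\rho^p)M^{p-1},\qquad
K\big(\kappa_\tau p(p-1)\big)=K(\gamma c)\le K(c)^\gamma.
\end{equation}
So \eqref{main} gives
$\mu(\rho^p)\le\e^{\beta(p-1)}\{\mu(\rho^p)M^{p-1}\}^\gamma$, which is \eqref{S0}.

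Choose $r\in(p,\sqrt{\lambda/\kappa_\tau})$. By \eqref{Ep}, H\"older's inequality
and \eqref{S0} with $r$ in place of $p$,
\[
\EE(\rho_0^{p/2})\le p^2\mu(\rho\,\rho_0^{p-1}|Z|^2)
\le p^2\|\rho\|_r^p\,\big\||Z|^2\big\|_{r/(r-p)}\le kM^k.
\]
Together with $\|\rho_0\|_p\le\|\rho\|_p$, this proves \eqref{S1}.

By \eqref{Ep}, $\EE(\sqrt{\rho_0})\le J$, and so $H_0\le\kappa J+\beta$ by
\eqref{LS}. Then \eqref{J} and \eqref{cmp} give
$\lambda J\le(\kappa+\frac\tau2)J+\beta+\log M$, which proves \eqref{S2}.

By \eqref{S0} and \eqref{Kc}, $\|\rho\|_p+K(c)\le kM^k$. Hence Lemma \ref{LL}
yields
\begin{equation}\label{bj}
\|b\|_{2j}+\|\log\rho_0\|_2\le k_jM^{k_j},\qquad j\in\mathbb N,
\end{equation}
with $k_j$ independent of $Z$. It also yields \eqref{S3}, since $b=Z$ when
$\tau=0$.

(b) For general $Z$, let $\rho^{(n)}$ be the invariant density for $Z^n$. As
$|Z^n|\le|Z|$, the estimates in (a) hold uniformly in $n$. Along a subsequence,
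$\rho^{(n)}\to\rho$ weakly in $L^p(\mu)$. The limit satisfies \eqref{S0}, and
$\rho\mu\in\PZ$ by Theorem \ref{T2}(3).

By \eqref{eq}, \eqref{bj} and {\bf(R)}, for every ball $O$ there are
$\alpha,C>0$ independent of $n$ such that
\[
\|\rho_0^{(n)}\|_{C^\alpha(O)}\le C\inf_O\rho_0^{(n)}\le C/\mu_0(O).
\]
So a further subsequence of $\rho_0^{(n)}$ converges locally uniformly to a
continuous version of $\rho_0$, and $\sup_O\rho_0\le C\inf_O\rho_0$. Since
$\mu_0(\rho_0)=1$, this version is strictly positive.

Finally, let $F(x)$ be $x^{p/2}$, $\sqrt x$ or $\log x$. Then $F(\rho_0^{(n)})$ is
bounded in $\Sob$ and converges pointwise to $F(\rho_0)$, so it converges weakly
in $\Sob$. By lower semicontinuity, \eqref{S1}--\eqref{S3} hold for $\rho_0$.
\qed

\subsection{The infinite-dimensional case}

Consider the setting of \cite[\S5.4]{W}. The reference SDE is
$\dd X=-LX\dd t+\sigma\dd W$ on a Hilbert space $\HH$, where $Le_i=\lambda_ie_i$
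and $\sigma e_i=q_ie_i$ in an orthonormal basis, $\lambda_1=\inf_i\lambda_i>0$,
$\inf_iq_i^2>0$, and $\sum_iq_i^2\lambda_i^{-\eta}<\infty$ for some
$\eta\in(0,1)$. Its Gaussian invariant measure satisfies \eqref{P}, and
\eqref{LS} with $\kappa=1/\lambda_1$ and $\beta=0$.

Theorem \ref{T4} holds here as well, with ``continuous and strictly positive''
replaced by ``strictly positive''. Indeed, with smooth cylindrical test functions,
the only step that depends on the dimension is the use of {\bf(R)} in (b) to
obtain pointwise convergence. Since $\lambda_i\to\infty$, the Hermite expansion
shows that $\Sob$ embeds compactly in $L^2(\mu_0)$. So by \eqref{S2} a subsequence
of $\rho_0^{(n)}$ converges to $\rho_0$ a.e., and $\rho_0>0$ a.e.\ by Theorem
\ref{T2}(1). The last paragraph of the proof then applies.

\end{document}
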